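\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large\bf Asymptotic normality of self-normalized sums of\\[2mm]
arbitrary independent random variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\begin{center}
\begin{minipage}{130mm}
We find necessary and sufficient conditions for the self-normalized sums,
and hence the Student statistics, of a triangular array of independent
random variables to be asymptotically standard normal. No assumption is
made on moments, symmetry, equality of distributions or asymptotic
negligibility. The main point is that a standard normal limit by itself
forces the largest summand to be negligible and the random normalizer to be
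asymptotically constant. A corresponding criterion is obtained for
jackknife Studentized $U$-statistics of independent, not necessarily
identically distributed observations.
\end{minipage}
\end{center}

\medskip\noindent
{\bf Running Head:} Self-normalized sums of independent variables

\section{Introduction and main results: the case of sums}\label{sec1}

For each $n\ge1$, let $X_{n1},\dots,X_{nk_n}$ be independent real random
variables. With the convention $0/0=0$, put
$$
S_n=\sum_i X_{ni},\qquad V_n=\Big(\sum_i X_{ni}^2\Big)^{1/2},\qquad
X_n^*=\max_i|X_{ni}|,\qquad T_n=S_n/V_n .
$$
Student's statistic of the $n$th row is
\begin{equation}\label{student}
t_n=T_n\big\{(k_n-1)/(k_n-T_n^2)\big\}^{1/2},
\end{equation}
where we set $t_n=0$ if the sample variance vanishes. Rows with unequal
distributions are common in applications. For instance, $T_n$ is a
heteroscedasticity-robust score statistic when the $X_{ni}$ are weighted
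regression errors, and a cluster-robust one when they are cluster totals.
We ask exactly when normal critical values are justified, that is, when
\begin{equation}\label{clt}
T_n\to_d N(0,1),\qquad n\to\infty .
\end{equation}

Consider first a single sequence, $X_{ni}=X_i$ and $k_n=n$. For identically
distributed variables the answer was conjectured by Logan, Mallows, Rice
and Shepp (1973). It was proved for symmetric laws by Griffin and Mason
(1991), and in general by Gin\'e, G\"otze and Mason (1997).

\medskip\noindent
{\bf Theorem A}~ {\it If $X_1,X_2,\dots$ are i.i.d., then \eqref{clt} holds
if and only if $X_1$ is in the domain of attraction of the normal law
{\rm(DAN)} and $EX_1=0$.}

\medskip
Egorov (1996) allowed the distributions to differ, at the cost of symmetry.

\medskip\noindent
{\bf Theorem B}~ {\it If $X_1,X_2,\dots$ are independent and symmetric, and
$P(V_n=0)\to0$, then \eqref{clt} holds if and only if}
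\begin{equation}\label{max}
X_n^*/V_n\to_P0 .
\end{equation}

Without symmetry, sufficient conditions follow from the Berry--Esseen bound
of Bentkus, Bloznelis and G\"otze (1996). Mason (2005) studied infinitesimal
arrays through the infinitely divisible limits of $(S_n,V_n^2)$, and obtained
another proof of Theorem A. For general independent variables, Shao (2018)
gave sufficient conditions for \eqref{clt} and showed that they are
necessary {\it provided that \eqref{max} is assumed}. His result is the
closest to ours. Further background is in the survey of Shao and Wang
(2013). The multivariate versions of the question studied by Gin\'e and
G\"otze (2004), Li, Pan and Zhou (2026) and Wang and Zhou (2026) concern
identically distributed observations. To our knowledge it has remained open
whether \eqref{clt} implies \eqref{max} for general independent summands,
and so no unconditional criterion for \eqref{clt} has been available.

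\medskip\noindent
{\bf Remark 1}~ Under symmetry one has
$ET_n^4=3P(V_n>0)-2E\sum_i(X_{ni}/V_n)^4$, which explains Theorem B. The
proof of Theorem A by Gin\'e, G\"otze and Mason recovers this identity in
the limit with the help of the inequality $E(X_1X_2/V_n^2)\ge0$. That
inequality fails for unequal distributions, as $X_1=1$, $X_2=-1$ shows.

\medskip
Our main result settles the problem for every array.

\begin{theorem}\label{th1}
For any triangular array with independent entries in each row, the following
statements are equivalent as $n\to\infty$.

{\rm(a)} $S_n/V_n\to_d N(0,1)$.

{\rm(b)} There are constants $b_n>0$ such that
$$
X_n^*/b_n\to_P0,\qquad V_n/b_n\to_P1,\qquad S_n/b_n\to_dN(0,1).
$$

{\rm(c)} There are constants $b_n>0$ such that, with
$\xi_{ni}=b_n^{-1}X_{ni}I_{\{|X_{ni}|\le b_n\}}$,
\begin{equation}\label{c1}
\sum_iP(|X_{ni}|>\ep b_n)\to0\quad\mbox{for every }\ep>0,
\end{equation}
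\begin{equation}\label{c2}
\sum_iE\xi_{ni}^2\to1,\qquad \sum_iE\xi_{ni}\to0,\qquad
\sum_i(E\xi_{ni})^2\to0 .
\end{equation}
When these statements hold, $b_n$ may be taken to be a median of $V_n$ for
large $n$. In particular, \eqref{clt} always implies \eqref{max}.
\end{theorem}

We record three consequences. Below, $\Phi$ and $\phi$ are the standard
normal distribution function and density.

\begin{cor}\label{cor1}
{\rm(a)} If $k_n\to\infty$, then $t_n\to_dN(0,1)$ if and only if
\eqref{c1} and \eqref{c2} hold for some $b_n>0$.

{\rm(b)} For every $\ep>0$ there is a $\delta>0$ with the following
property. For any finite family of independent variables $X_i$, with
$S=\sum X_i$ and $V^2=\sum X_i^2$,
$$
\sup_x|P(S/V\le x)-\Phi(x)|\le\delta\quad\mbox{implies}\quad
P\big(\max_i|X_i|>\ep V\big)\le\ep .
$$

{\rm(c)} Suppose that $EX_{ni}=0$ and $0<B_n^2=\sum_iEX_{ni}^2<\infty$.
Then Lindeberg's condition holds if and only if both $S_n/B_n$ and $S_n/V_n$
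converge in distribution to $N(0,1)$.
\end{cor}

\noindent
{\bf Remark 2}~ In the Lindeberg--Feller theorem negligibility has to be
assumed, as independent $N(0,4^i)$ summands show. In Theorem \ref{th1} it is
a conclusion. The last condition in \eqref{c2} cannot be omitted: for
independent $N((-1)^i,1)$ summands the other conditions hold, but the limit
of $T_n$ is $N(0,1/2)$.

\medskip\noindent
{\bf Remark 3}~ Cs\"org\H{o}, Szyszkowicz and Wang [CsSzW] (2008) treated
Studentized $U$-type processes without second moments. They truncate at a
level that moves with the scale, split off the linear part, and bound the
rest by truncated moments. In Lemma \ref{lem3} we give a similar decomposition of the
function $\Lambda(t)=\log E\exp(tS-t^2V^2/2)$, truncating at $1/|t|$. The
remainder is controlled by $D(t)=-\Lambda(t)-\Lambda(-t)$, which also
detects large summands. Lemmas \ref{lem4} and \ref{lem5} supply the other
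half of the argument. They use {\it both} tails of the normal law to show
that, for a limit of the pairs $(S_n,V_n)$, local averages of
$e^{\Lambda(t)}$ tend to one as $t\to\pm\infty$. Together these facts leave
no room for a large summand.

Several tools are borrowed. Tilting by $tS-t^2V^2/2$ comes from
self-normalized large deviation theory [Shao (1997), Jing, Shao and Wang
(2003)]. Integration over the scale parameter appears in Logan et al.\
(1973), Chistyakov and G\"otze (2004) and de la Pe\~na, Klass and Lai
(2004). The inequality behind Lemma \ref{lem2} is due to Delyon (2009).

\medskip
Section \ref{sec2} contains the proofs of Theorem \ref{th1} and Corollary
\ref{cor1}. In Section \ref{sec3} we combine Theorem \ref{th1} with the
truncation of CsSzW (2008) to treat $U$-statistics.
The letter $A$ stands for a finite positive constant whose value can change
from line to line.

\section{Proofs of main results}\label{sec2}

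Given a pair of random variables $(S,V)$ and $t\ne0$, we write
$$
M(t)=Ee^{tS-t^2V^2/2},\qquad \Lambda(t)=\log M(t),\qquad
D(t)=-\Lambda(t)-\Lambda(-t).
$$
Let $P_t$ be the probability with density $e^{tS-t^2V^2/2}/M(t)$, and let
$E_t$ and $\Var_t$ refer to $P_t$. All pairs below satisfy
\begin{equation}\label{fin}
Ee^{\theta S-\lambda V^2/2}<\infty\qquad\mbox{for all real $\theta$ and all
$\lambda>0$}.
\end{equation}
Hence $\Lambda$ is smooth away from zero, and
\begin{equation}\label{second}
\Lambda''(t)=\Var_t(S-tV^2)-E_tV^2 .
\end{equation}

In the first three lemmas, $X_1,\dots,X_k$ are arbitrary independent
variables, $S=\sum X_i$, $V^2=\sum X_i^2$, $X^*=\max|X_i|$ and $T=S/V$.
The constants in these lemmas are absolute.

\begin{lem}\label{lem1}
For $b>0$ and $0<\delta\le1/2$,
$$
P(V\le\delta b,\ |S|\le\delta b)\,P(X^*>b)\le
P\big(\big||T|-1\big|\le3\delta\big).
$$
\end{lem}

{\it Proof.} The event $F=\{V\le\delta b,\ |S|\le\delta b\}$ is contained in
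$$
F_i=\{V^2-X_i^2\le\delta^2b^2,\ |S-X_i|\le2\delta b\},
$$
and $F_i$ is independent of $X_i$. The events $F_i\cap\{|X_i|>b\}$ are
disjoint, so their union has probability at least
$P(F)\sum_iP(|X_i|>b)$. On this union,
$1-3\delta\le(1-2\delta)/(1+\delta)\le|T|\le1+2\delta$. \hfill$\Box$

\begin{lem}\label{lem2}
For every $t\ne0$ and every real $\alpha$,
\begin{equation}\label{del}
E_t\exp\big(\alpha S-\alpha^2V^2/6\big)\le
\exp\big(\alpha E_tS+\alpha^2E_tV^2/3\big).
\end{equation}
\end{lem}

{\it Proof.} The derivative of $\log(1+y+y^2/3)-y+y^2/6$ equals
$y^3/(9+9y+3y^2)$, which has the sign of $y$. Thus
$e^{y-y^2/6}\le1+y+y^2/3$ for all $y$. Under $P_t$ the $X_i$ are independent
and have all moments. Put $y=\alpha X_i$, take expectations, use
$1+u\le e^u$, and multiply over $i$. \hfill$\Box$

\begin{lem}\label{lem3}
There is an absolute constant $c>0$ such that, for every $t\ne0$,
\begin{equation}\label{Dlow}
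D(t)\ge c\sum_iE\big\{(tX_i)^4\wedge1\big\}.
\end{equation}
Moreover, there are real numbers $\beta$ and $\gamma$, depending on $t$, such
that $H(s)=\Lambda(st)-\beta s-\gamma s^3$ satisfies
\begin{equation}\label{rem}
|H(s)|\le A\,D(t),\qquad H''(s)\ge-A\,D(t),\qquad 1/2\le s\le2 .
\end{equation}
\end{lem}

{\it Proof.} Both $\Lambda$ and $D$ are additive over independent summands.
After replacing $X_i$ by $tX_i$, it therefore suffices to consider one
variable $X$ and $t=1$. Write $D=D(1)$ and
$$
m_1=EXI_{\{|X|\le1\}},\qquad m_3=EX^3I_{\{|X|\le1\}},\qquad
m_4=E(X^4\wedge1).
$$
Let $M_e=\{M(1)+M(-1)\}/2$ and $M_o=\{M(1)-M(-1)\}/2$. The function
$1-e^{-y^2/2}\cosh y$ is positive for $y\ne0$, is asymptotic to $y^4/12$ at
zero, and tends to one at infinity. Hence $0<M_e\le1-cm_4$. Since
$e^{-D}=M_e^2-M_o^2$, we get
\begin{equation}\label{Done}
D\ge1-e^{-D}\ge cm_4+M_o^2 ,
\end{equation}
which proves \eqref{Dlow}.

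Near zero, $e^{y-y^2/2}=1+y-y^3/3+O(y^4)$, while at infinity this function
and its derivatives decay faster than any power. Treating $|X|\le1$ and
$|X|>1$ separately, we obtain
\begin{equation}\label{taylor}
M(s)=1+m_1s-m_3s^3/3+w(s),\qquad |w(s)|+|w'(s)|+|w''(s)|\le Am_4,
\end{equation}
for $1/2\le|s|\le2$. In particular $|M_o-m_1+m_3/3|\le Am_4$. As
$m_3^2\le m_4\le1$, it follows from \eqref{Done} that
\begin{equation}\label{mom}
m_1^2+m_3^2+m_4\le AD .
\end{equation}

Let $u=M-1$. If $D\le1$, then \eqref{taylor} and \eqref{mom} give
$|u|+|u'|+|u''|\le AD^{1/2}$ on $[1/2,2]$. Fix an absolute
$\delta_0\in(0,1]$ such that $D\le\delta_0$ implies $|u|\le1/2$ there. For
$D\le\delta_0$, the function $\log(1+u)-u$ and its second derivative are
bounded by $A(u^2+u'^2+|uu''|)\le AD$. So \eqref{rem} holds with
$\beta=m_1$ and $\gamma=-m_3/3$.

For $D>\delta_0$ we take $\beta=\gamma=0$. Since $y-y^2/2\le1/2$, we have
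$\Lambda\le1/2$ everywhere, and hence $\Lambda(1)\ge-D-1/2$. For
$1/2\le s\le2$ and all $x$,
$$
sx-s^2x^2/2\ge5(x-x^2/2)-13 .
$$
Jensen's inequality then gives $\Lambda(s)\ge5\Lambda(1)-13$, so
$|\Lambda(s)|\le5D+16\le AD$. Next, $y^2/4\le1+y^2/2-y$, and Jensen's
inequality under $P_s$ yields
$$
s^2E_sX^2/4\le1+\log E_se^{s^2X^2/2-sX}=1-\Lambda(s)\le AD .
$$
By \eqref{second}, $\Lambda''(s)\ge-E_sX^2\ge-AD$. \hfill$\Box$

\bigskip
The next two lemmas will be applied to a weak limit. In them $(S,V)$ is any
pair that satisfies \eqref{fin}, satisfies \eqref{del} for all $t\ne0$ and
all $\alpha$, and is such that
\begin{equation}\label{pair}
V>0,\qquad T=S/V\mbox{ is }N(0,1),\qquad
P(|\log V|>y)\le Ae^{-y/2}\quad(y>0).
\end{equation}
The pair $(-S,V)$ then has the same properties. Constants may now depend on
the law of the pair.

Define a measure $\mu$ by $d\mu=dP/\phi(T)$. The image of $\mu$ under $T$ is
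Lebesgue measure. For integers $j,k$ with $|j|\ge2$, we call
$$
B=\{j\le T<j+1,\ \ k\le|j|\log V<k+1\}
$$
a {\it cell} of {\it index} $j$ and {\it level} $v=e^{k/|j|}$. It is
{\it heavy} if $\mu(B)\ge j^{-4}$, and {\it light} otherwise. A heavy cell
satisfies
\begin{equation}\label{heavy}
P(B)\ge j^{-4}\phi(|j|+1)\ge\exp(-j^2/2-A|j|).
\end{equation}
At most $8|j|^3+2$ cells of index $j$ meet $\{|\log V|\le4j^2\}$. Therefore,
by \eqref{pair}, the union $L_j$ of the light cells of index $j$ satisfies
\begin{equation}\label{light}
\mu(L_j)\le(8|j|^3+2)j^{-4}+Ae^{-2j^2}/\phi(|j|+1)\le A/|j| .
\end{equation}
Since $\mu(j\le T<j+1)=1$, heavy cells of index $j$ exist for all large
$|j|$.

\begin{lem}\label{lem4}
Let $B$ and $B'$ run through sequences of heavy cells with indices $j,j'$ and
levels $v,v'$. If $|j|\to\infty$ and $j'/j\to-a$, where $5/6<a<6/5$, then
$v'/v\to1$.
\end{lem}

{\it Proof.} The hypotheses are symmetric in the two cells. Passing to a
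subsequence, it is enough to rule out $v'/v\to\rho\in[0,1)$. Put
$$
x=|j|,\qquad t=j/v,\qquad r=tV,\qquad R=(E_tr^2)^{1/2},\qquad z=x+R .
$$
Note that $tS=rT$. We first show that
\begin{equation}\label{means}
\Lambda(t)=O(x),\qquad E_t(rT)=x^2+o(x^2),\qquad E_tr^2=x^2+o(x^2).
\end{equation}

On $B$ we have $|T-j|\le1$ and $|r-j|\le2$, so both $rT$ and $r^2$ equal
$x^2+O(x)$. By \eqref{heavy},
\begin{equation}\label{lowM}
M(t)P_t(B)=E\,e^{rT-r^2/2}I_B\ge e^{-Ax},\qquad\mbox{and so}\quad
\Lambda(t)\ge-Ax .
\end{equation}
For $0<\ep\le1/4$, the normality of $T$ and the bound
$T^2\le2(T-r)^2+2r^2$ give
$$
\ep^{-1/2}=Ee^{(1-\ep)T^2/2}=M(t)E_te^{(T-r)^2/2-\ep T^2/2}
\ge M(t)E_te^{(T-r)^2/4-\ep r^2}.
$$
Take $\ep=1/(4+R^2)$ and apply Jensen's inequality. This yields
$$
\Lambda(t)+\tfrac14E_t(T-r)^2\le1+\tfrac12\log(4+R^2)\le Az .
$$
Together with \eqref{lowM}, it follows that
\begin{equation}\label{three}
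|\Lambda(t)|\le Az,\qquad E_t(T-r)^2\le Az,\qquad P_t(B)\ge e^{-Az}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|E_t(rT)-R^2|=|E_t\,r(T-r)|\le Az^{3/2}.
\end{equation}
Now use \eqref{del} with $\alpha=\pm z^{-1/2}t$, and restrict the expectation
on its left side to $B$. By \eqref{three},
$\pm z^{-1/2}\{x^2-E_t(rT)\}\le Az$. Combining this with \eqref{cs}, we get
$|x^2-R^2|\le Az^{3/2}$, that is, $|x-R|\le A(x+R)^{1/2}$. Hence $R/x\to1$,
and \eqref{means} follows from \eqref{three} and \eqref{cs}.

We keep the same $t$ and turn to $B'$. Uniformly on $B'$ we have
$T=-aj+o(x)$ and $r=\rho j+o(x)$. By \eqref{heavy} and \eqref{means},
$$
P_t(B')\ge\exp\big\{-(a\rho+\rho^2/2+a^2/2)x^2-o(x^2)\big\}
=\exp\big\{-(a+\rho)^2x^2/2-o(x^2)\big\}.
$$
Apply \eqref{del} with $\alpha=-\kappa t$, where $\kappa>0$ is fixed, and
restrict the left side to $B'$. Taking logarithms, dividing by $x^2$ and
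using \eqref{means}, we obtain in the limit
$$
\kappa(1+a\rho)-\kappa^2(2+\rho^2)/6\le(a+\rho)^2/2 .
$$
The choice $\kappa=3(1+a\rho)/(2+\rho^2)$ gives
$3(1+a\rho)^2\le(2+\rho^2)(a+\rho)^2$. However,
$$
3(1+a\rho)^2-(2+\rho^2)(a+\rho)^2=(1-\rho^2)(3-2a^2+2a\rho+\rho^2),
$$
and this is positive because $0\le\rho<1$ and $a^2<3/2$. This contradiction
proves the lemma. \hfill$\Box$

\begin{lem}\label{lem5}
For fixed $0<s_1<s_2$,
\begin{equation}\label{avg}
\int_{s_1}^{s_2}M(st)\,\frac{ds}s\to\log\frac{s_2}{s_1}\qquad
\mbox{as }t\to\pm\infty .
\end{equation}
\end{lem}

{\it Proof.} Replacing $S$ by $-S$ if necessary, we may let $t\to+\infty$.
For large real $r$, let $\ell(r)$ be the level of a chosen heavy cell of
index $-[r]$. By Lemma \ref{lem4}, if heavy cells have index $j$ and level
$v$, then
\begin{equation}\label{lev}
v/\ell(r)\to1\qquad\mbox{whenever }r\to\infty\mbox{ and }
j/r\to a\in(5/6,6/5).
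\end{equation}
Take $j=[ar]$ and apply \eqref{lev} at both $r$ and $ar$. This gives
$\ell(ar)/\ell(r)\to1$ for $5/6<a<6/5$, and by iteration for all $a>0$. Thus
$\ell$ is slowly varying. Every measurable slowly varying function is
asymptotically equivalent to a smooth one for which $r\ell'(r)/\ell(r)\to0$
[Bingham, Goldie and Teugels (1987), Theorem 1.3.3]. We replace $\ell$ by
such a function, positive on $[1,\infty)$. This preserves \eqref{lev}.

On the product of the sample space with $\{r:0<r<\infty\}$, consider the
measure
$$
d\Pi=e^{rT-r^2/2}\,dP\,\frac{dr}r=\phi(r-T)\,d\mu\,\frac{dr}r .
$$
The image of $\Pi$ under $(r,T-r)$ is the product of $dr/r$ and $N(0,1)$.
The substitution $r=stV$ shows that the integral in \eqref{avg} equals
$\Pi(W_t)$, where
$$
W_t=\{s_1t\le r/V\le s_2t\}.
$$

Fix $\delta>0$ with $2\delta<\log(s_2/s_1)$. We claim that
$$
N=\{V\le r<1\}\cup\{r\ge1,\ |\log(V/\ell(r))|>\delta\}
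$$
has finite $\Pi$-measure. The first set has measure at most
$E(e^{|T|}|\log V|)$, which is finite by \eqref{pair} and the
Cauchy--Schwarz inequality. By \eqref{lev}, there is an $r_0\ge16$ such that
$|\log(V/\ell(r))|\le\delta$ whenever $r\ge r_0$, $|T-r|\le r^{1/2}$ and the
sample point lies in a heavy cell. The second set is therefore covered by
$$
\{1\le r\le r_0\},\qquad\{r\ge r_0,\ |T-r|>r^{1/2}\},\qquad
\bigcup_{j\ge2}\big(L_j\times[j/2,\infty)\big).
$$
By \eqref{light}, the measures of these three sets add up to at most
$$
\log r_0+\int_{r_0}^\infty2\{1-\Phi(r^{1/2})\}\frac{dr}r
+\sum_{j\ge2}\frac2j\,\mu(L_j)<\infty ,
$$
which proves the claim.

Let
$$
W_t^{\pm}=\{r\ge1,\ \ s_1te^{\mp\delta}\le r/\ell(r)\le s_2te^{\pm\delta}\}.
$$
If $s_1t\ge1$, then $W_t^-\setminus N\subset W_t$ and
$W_t\setminus N\subset W_t^+$. The indicators of $W_t$ and $W_t^-$ tend to
zero pointwise. By dominated convergence, $\Pi(W_t\cap N)$ and
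$\Pi(W_t^-\cap N)$ tend to zero, and hence
$$
\Pi(W_t^-)-o(1)\le\Pi(W_t)\le\Pi(W_t^+)+o(1).
$$
The $r$-marginal of $\Pi$ is $dr/r$, and the derivative of $\log(r/\ell(r))$
with respect to $\log r$ tends to one. Consequently
$\Pi(W_t^\pm)\to\log(s_2/s_1)\pm2\delta$. Let $\delta\downarrow0$.
\hfill$\Box$

\bigskip
{\bf Proof of Theorem \ref{th1}.} By rescaling the rows we may take $b_n=1$
whenever $b_n$ has been chosen. Since $1-e^{-x^2/2}\ge(x^2\wedge1)/3$,
\begin{equation}\label{lap}
Ee^{-V_n^2/2}\le\exp\Big\{-\frac13\sum_iE(X_{ni}^2\wedge1)\Big\}.
\end{equation}

The equivalence of (b) and (c) is routine. By independence, $X_n^*\to_P0$ is
equivalent to \eqref{c1}. Under either (b) or (c) the sums
$\sum_iE\xi_{ni}^2$ are bounded, by \eqref{lap} in the case of (b). Under
\eqref{c1} and this boundedness, the inequality
$\sum_iE\xi_{ni}^4\le\ep^2\sum_iE\xi_{ni}^2+\sum_iP(|X_{ni}|>\ep)$ gives
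\begin{equation}\label{raikov}
\sum_iE\xi_{ni}^4\to0,\qquad V_n^2-\sum_iE\xi_{ni}^2\to_P0,\qquad
P\Big(S_n\ne\sum_i\xi_{ni}\Big)\to0 .
\end{equation}
So $V_n\to_P1$ if and only if $\sum_iE\xi_{ni}^2\to1$. Along any subsequence
on which $\sum_i\Var\xi_{ni}\to\sigma^2$, we have
$\sum_i(\xi_{ni}-E\xi_{ni})\to_dN(0,\sigma^2)$, by Lyapunov's theorem if
$\sigma>0$ and by Chebyshev's inequality if $\sigma=0$. So $S_n\to_dN(0,1)$
if and only if $\sum_iE\xi_{ni}\to0$ and $\sum_i\Var\xi_{ni}\to1$. This
proves the equivalence. Clearly (b) implies (a).

Now assume (a). Then $P(V_n=0)\to0$, so a median of $V_n$ is positive for
large $n$. We rescale to make it equal to one. By \eqref{lap},
\begin{equation}\label{four}
\sum_iE(X_{ni}^2\wedge1)\le3(\tfrac12+\log2)<4 .
\end{equation}
It suffices to prove that $X_n^*\to_P0$. Indeed, \eqref{raikov} then applies,
and $V_n\to_P1$ because one is a median of $V_n$. Hence
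$S_n=T_nV_n\to_dN(0,1)$, and (b) holds.

Suppose, to the contrary, that for some $\eta>0$ and along a subsequence,
\begin{equation}\label{contra}
P(X_n^*>\eta)\ge\eta .
\end{equation}
All limits in $n$ below are taken along this subsequence or further ones.

We first construct a limit pair satisfying \eqref{pair}. For large $n$,
$$
P(V_n\le2,\ |S_n|\le2)\ge\tfrac12-P(|T_n|>2)\ge\tfrac14 .
$$
Lemma \ref{lem1} with $b\ge4$ and $\delta=2/b$, together with (a), gives
$\limsup_nP(X_n^*>b)\le A/b$. By \eqref{four} and Markov's inequality,
$P(V_n>b^2)\le P(X_n^*>b)+4b^{-2}$. Therefore
\begin{equation}\label{up}
\limsup_nP(V_n>b^2)\le A/b,\qquad b\ge4 .
\end{equation}
For $0<\delta\le1/2$, Lemma \ref{lem1} with $b=\eta$ and \eqref{contra} give
$$
P(V_n\le\delta^2\eta)\le P(|T_n|>1/\delta)
+\eta^{-1}P\big(\big||T_n|-1\big|\le3\delta\big),
$$
and so
\begin{equation}\label{down}
\limsup_nP(V_n\le\delta^2\eta)\le A\delta .
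\end{equation}
By \eqref{up} and \eqref{down}, we may assume that $(T_n,V_n)\to_d(T,V)$,
where $0<V<\infty$ and the pair $(S,V)=(TV,V)$ satisfies \eqref{pair}.

We next transfer Lemmas \ref{lem2} and \ref{lem3} to this pair. Put
$a_n=\sum_iE\xi_{ni}$. Then
$$
|S_n-a_n|\le\Big|\sum_i(\xi_{ni}-E\xi_{ni})\Big|+V_n^2=O_P(1)
$$
by \eqref{four} and \eqref{up}. As $S_n=O_P(1)$, the sequence $a_n$ is
bounded. For real $\theta$ and $\lambda>0$,
$$
e^{\theta x-\lambda x^2/2}\le1+\theta xI_{\{|x|\le1\}}
+A_{\theta,\lambda}(x^2\wedge1).
$$
Independence and \eqref{four} now show that
$\sup_nE\exp(\theta S_n-\lambda V_n^2/2)<\infty$. For any polynomial $p$, the
square of $p(S_n,V_n^2)\exp(\theta S_n-\lambda V_n^2/2)$ is at most a
constant times the sum of the two exponentials with parameters
$(2\theta\pm1,\lambda)$. By uniform integrability,
$$
E\,p(S_n,V_n^2)e^{\theta S_n-\lambda V_n^2/2}\to
E\,p(S,V^2)e^{\theta S-\lambda V^2/2},
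$$
and the limit is finite. Hence $(S,V)$ satisfies \eqref{fin} and
\eqref{del}, so Lemma \ref{lem5} applies to it.

By \eqref{second}, the functions $\Lambda_n,\Lambda_n'',D_n$ of the $n$th row
converge at every $t\ne0$ to the functions $\Lambda,\Lambda'',D$ of $(S,V)$.
For fixed $t$, the numbers $\beta_n,\gamma_n$ provided by Lemma \ref{lem3}
are bounded in $n$, as one sees by taking $s=1$ and $s=2$ in \eqref{rem}.
Choosing a limit point $(\beta,\gamma)$, we find that \eqref{rem} holds for
$(S,V)$. Also, by \eqref{Dlow} and \eqref{contra},
\begin{equation}\label{gap}
D(t)\ge c\eta\qquad\mbox{for }|t|\ge1/\eta .
\end{equation}

Finally, for $|t|\ge1/\eta$ consider
$$
f_t(s)=\Lambda(st)/D(t),\qquad1/2\le s\le2 .
$$
By Lemma \ref{lem5} and the mean value theorem for integrals, every fixed
non-degenerate interval in $[1/2,2]$ contains points $s(t)$ with
$M(s(t)t)\to1$. By \eqref{gap}, these points satisfy
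\begin{equation}\label{zeros}
f_t(s(t))\to0\qquad\mbox{as }|t|\to\infty .
\end{equation}
Use this first for the intervals $[1/2,3/4]$ and $[3/2,2]$. For large $|t|$,
\eqref{rem} shows that $|\beta+\gamma s^2|\le AD(t)$ at one point of each
interval. Hence $|\beta|+|\gamma|\le AD(t)$. Using \eqref{rem} again, we get
$$
|f_t|\le A,\qquad f_t''\ge-A\qquad\mbox{on }[1/2,2],
$$
with $A$ independent of $t$. The functions $f_t(s)+As^2/2$ are thus convex
and uniformly bounded, so the $f_t$ have a common Lipschitz constant on
$[3/4,3/2]$. Now use \eqref{zeros} for the interval $[1,1+\ep]$, and let
$\ep\downarrow0$. We conclude that $f_t(1)\to0$ both as $t\to\infty$ and as
$t\to-\infty$. This is impossible, since the definition of $D$ gives
$$
f_t(1)+f_{-t}(1)=-1 .
$$
So \eqref{contra} is false, and Theorem \ref{th1} follows. \hfill$\Box$

\bigskip
{\bf Proof of Corollary \ref{cor1}.} The sample variance vanishes only if
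$V_n=0$ or $T_n^2=k_n$. If either $T_n$ or $t_n$ is asymptotically normal
and $k_n\to\infty$, it therefore vanishes with probability tending to zero.
Off this event we have \eqref{student} and its inverse
$T_n=t_n\{k_n/(k_n-1+t_n^2)\}^{1/2}$. Hence $t_n-T_n\to_P0$, and (a) follows
from Theorem \ref{th1}.

If (b) failed for some $\ep$, counterexamples with $\delta=1/n$ would form an
array satisfying \eqref{clt} but not \eqref{max}.

For (c), Lindeberg's condition gives \eqref{c1} and \eqref{c2} with
$b_n=B_n$, because
$\sum_i|E\xi_{ni}|\le B_n^{-2}\sum_iEX_{ni}^2I_{\{|X_{ni}|>B_n\}}$. Both
limits then follow from Theorem \ref{th1}. Conversely, if both limits hold,
then part (b) of Theorem \ref{th1} and convergence of types give
$b_n/B_n\to1$. For $0<\ep\le1$,
$$
b_n^{-2}\sum_iEX_{ni}^2I_{\{|X_{ni}|>\ep b_n\}}\le
\frac{B_n^2}{b_n^2}-\sum_iE\xi_{ni}^2+\sum_iP(|X_{ni}|>\ep b_n)\to0,
$$
which is Lindeberg's condition. \hfill$\Box$

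\section{Studentized $U$-statistics}\label{sec3}

Let $X_1,X_2,\dots$ now be independent observations whose distributions may
differ, and let $h$ be a measurable symmetric real kernel. Write
$h_{ij}=h(X_i,X_j)$, and suppose that
\begin{equation}\label{ui}
\mbox{the family }\{|h_{ij}|^{4/3}:i\ne j\}\mbox{ is uniformly integrable.}
\end{equation}
With all indices running from $1$ to $n$, put
$$
q_i=\frac1{n-1}\sum_{j\ne i}h_{ij},\qquad U_n=\frac1n\sum_iq_i,\qquad
\theta_n=EU_n .
$$
Up to a deterministic factor tending to one, the jackknife Studentized
$U$-statistic is
$$
\hat U_n=\frac{n(U_n-\theta_n)}{2\{\sum_i(q_i-U_n)^2\}^{1/2}},
$$
which we set equal to zero if the denominator vanishes. The projections
$$
Y_{ni}=E(q_i\mid X_i)-\theta_n,\qquad1\le i\le n,
$$
form an array with independent entries in each row. We consider the
non-degenerate case, by which we mean that
\begin{equation}\label{nd}
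\lim_{\ep\downarrow0}\limsup_{n\to\infty}
P\Big(\sum_iY_{ni}^2\le\ep n\Big)=0 .
\end{equation}

\begin{theorem}\label{th2}
Assume \eqref{ui} and \eqref{nd}. Then $\hat U_n\to_dN(0,1)$ if and only if
the array $\{Y_{ni}\}$ satisfies \eqref{c1} and \eqref{c2} for some $b_n>0$.
\end{theorem}

{\it Proof.} Let $S_n=\sum_iY_{ni}$ and $V_n^2=\sum_iY_{ni}^2$. Following
CsSzW (2008), split $h_{ij}=h_{ij}'+h_{ij}''$ with
$h_{ij}'=h_{ij}I_{\{|h_{ij}|\le n^{3/2}\}}$, and project the two parts
separately. For every $K>0$,
$$
E(h_{ij}')^2\le K^2+nE|h_{ij}|^{4/3}I_{\{|h_{ij}|>K\}},\qquad
E|h_{ij}''|\le n^{-1/2}E|h_{ij}|^{4/3}I_{\{|h_{ij}|>n^{3/2}\}} .
$$
Thus, by \eqref{ui}, uniformly in $i\ne j$,
\begin{equation}\label{tr}
E(h_{ij}')^2=o(n),\qquad E|h_{ij}''|=o(n^{-1/2}).
\end{equation}

Let $\psi_{ij}=h_{ij}-E(h_{ij}\mid X_i)-E(h_{ij}\mid X_j)+Eh_{ij}$, and form
$\psi_{ij}'$ and $\psi_{ij}''$ from $h_{ij}'$ and $h_{ij}''$ in the same
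way. The $\psi_{ij}'$, $i<j$, are orthogonal, so \eqref{tr} gives
$E(\sum_{i<j}\psi_{ij}')^2=o(n^3)$. It also gives
$E|\sum_{i<j}\psi_{ij}''|=o(n^{3/2})$. By the decomposition of Hoeffding
(1948),
\begin{equation}\label{num}
\frac n2(U_n-\theta_n)=S_n+\frac1{n-1}\sum_{i<j}\psi_{ij}
=S_n+o_P(n^{1/2}).
\end{equation}

Similarly, split $e_i=q_i-E(q_i\mid X_i)$ as $e_i'+e_i''$. Given $X_i$, the
variable $e_i'$ is an average of $n-1$ independent centered terms. Hence
\eqref{tr} gives $\sum_iE(e_i')^2=o(n)$. Moreover,
$E\{\sum_i(e_i'')^2\}^{1/2}\le\sum_iE|e_i''|=o(n^{1/2})$. Since
$q_i-\theta_n=Y_{ni}+e_i$, the triangle inequality yields
\begin{equation}\label{den}
Q_n:=\Big\{\sum_i(q_i-\theta_n)^2\Big\}^{1/2}=V_n+o_P(n^{1/2}).
\end{equation}

By \eqref{nd}, \eqref{num} and \eqref{den},
$$
\tau_n:=\frac{n(U_n-\theta_n)}{2Q_n}=\{1+o_P(1)\}\{S_n/V_n+o_P(1)\}.
$$
Also $\sum_i(q_i-U_n)^2=Q_n^2(1-4\tau_n^2/n)$. Whenever this is positive,
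$$
\hat U_n=\tau_n(1-4\tau_n^2/n)^{-1/2},\qquad
\tau_n=\hat U_n(1+4\hat U_n^2/n)^{-1/2}.
$$
It is positive with probability tending to one if either $\tau_n$ or
$\hat U_n$ is asymptotically normal. So if one of $\hat U_n$, $\tau_n$ and
$S_n/V_n$ converges to $N(0,1)$, all three do. Theorem \ref{th1} finishes the
proof. \hfill$\Box$

\medskip\noindent
{\bf Remark 4}~ For i.i.d.\ observations, $Y_{ni}=g(X_i)$ with
$g(x)=Eh(x,X_1)-Eh_{12}$. Condition \eqref{ui} becomes
$E|h_{12}|^{4/3}<\infty$, and \eqref{nd} holds unless $g(X_1)=0$ a.s. By
Theorem A, the criterion then reads $g(X_1)\in{\rm DAN}$. Its sufficiency
was proved under a moment of order $5/3$, in functional form and for kernels
of any order, by Nasari (2009), who built on CsSzW (2008). For unequal
distributions Theorem A is not available, and the necessity in Theorem
\ref{th2} rests on Theorem \ref{th1}.

\vspace{8mm}
\begin{center}{\large\bf REFERENCES}\end{center}
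\newcommand{\refitem}{\par\smallskip\noindent\hangindent=20pt\hangafter=1 }

\refitem Bentkus, V., Bloznelis, M. and G\"otze, F. (1996). A Berry--Ess\'een
bound for Student's statistic in the non-i.i.d.\ case.
{\it J. Theoret. Probab.} {\bf 9}, 765--796.

\refitem Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987).
{\it Regular Variation}. Cambridge University Press, Cambridge.

\refitem Chistyakov, G. P. and G\"otze, F. (2004). Limit distributions of
Studentized means. {\it Ann. Probab.} {\bf 32}, 28--77.

\refitem Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2008). Asymptotics of
Studentized U-type processes for changepoint problems.
{\it Acta Math. Hungar.} {\bf 121}, 333--357.

\refitem de la Pe\~na, V. H., Klass, M. J. and Lai, T. L. (2004).
Self-normalized processes: exponential inequalities, moment bounds and
iterated logarithm laws. {\it Ann. Probab.} {\bf 32}, 1902--1933.

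\refitem Delyon, B. (2009). Exponential inequalities for sums of weakly
dependent variables. {\it Electron. J. Probab.} {\bf 14}, 752--779.

\refitem Egorov, V. A. (1996). On the asymptotic behavior of self-normalized
sums of random variables. {\it Theory Probab. Appl.} {\bf 41}, 542--548.

\refitem Gin\'e, E. and G\"otze, F. (2004). On standard normal convergence of
the multivariate Student $t$-statistic for symmetric random vectors.
{\it Electron. Commun. Probab.} {\bf 9}, 162--171.

\refitem Gin\'e, E., G\"otze, F. and Mason, D. M. (1997). When is the Student
$t$-statistic asymptotically standard normal? {\it Ann. Probab.} {\bf 25},
1514--1531.

\refitem Griffin, P. S. and Mason, D. M. (1991). On the asymptotic normality
of self-normalized sums. {\it Math. Proc. Cambridge Philos. Soc.} {\bf 109},
597--610.

\refitem Hoeffding, W. (1948). A class of statistics with asymptotically
normal distribution. {\it Ann. Math. Statist.} {\bf 19}, 293--325.

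\refitem Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized
Cram\'er-type large deviations for independent random variables.
{\it Ann. Probab.} {\bf 31}, 2167--2215.

\refitem Li, Y., Pan, G. and Zhou, W. (2026). When is Hotelling's $T^2$
asymptotically $F$-distributed? {\it Preprint}, arXiv:2610.12903.

\refitem Logan, B. F., Mallows, C. L., Rice, S. O. and Shepp, L. A. (1973).
Limit distributions of self-normalized sums. {\it Ann. Probab.} {\bf 1},
788--809.

\refitem Mason, D. M. (2005). The asymptotic distribution of self-normalized
triangular arrays. {\it J. Theoret. Probab.} {\bf 18}, 853--870.

\refitem Nasari, M. M. (2009). Studentized processes of $U$-statistics.
{\it Preprint}, arXiv:0906.5101.

\refitem Shao, Q.-M. (1997). Self-normalized large deviations.
{\it Ann. Probab.} {\bf 25}, 285--328.

\refitem Shao, Q.-M. (2018). On necessary and sufficient conditions for the
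self-normalized central limit theorem. {\it Sci. China Math.} {\bf 61},
1741--1748.

\refitem Shao, Q.-M. and Wang, Q. (2013). Self-normalized limit theorems: A
survey. {\it Probab. Surveys} {\bf 10}, 69--93.

\refitem Wang, S. and Zhou, W. (2026). Hotelling's $T^2$ and the generalized
domain of attraction of the normal law. {\it Preprint}, arXiv:2611.14977.

\end{document}
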